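# The characters of the Sylow p-subgroups of D₆(q) and E₆(q), without a computer

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $q$ be a power of a prime $p$, let $F=\mathbb F_q$ and $v=q-1$, and write $[a_0,a_1,\dots]=\sum a_iv^i$.

**Theorem.** Let $U$ be a Sylow $p$-subgroup of a Chevalley group of type $D_6$ or $E_6$ over $F$. Its irreducible characters are in bijection with the labels defined in §2 and listed in §§3–7. Each label determines a subgroup and a linear character of it that induces the corresponding character of $U$. The number of characters is as follows.

- In type $D_6$ it is $[1,30,275,1060,2005,2032,1157,393,87,13,1]$, plus $3v^4[15,58,63,18,1]$ if $p=2$.
- In type $E_6$ it is $[1,36,390,1800,4035,4770,3178,1286,353,75,12,1]$, plus $v^6[12,6,1]$ if $p=3$, or plus $3v^4[45,126,103,26,2]$ if $p=2$.

This is the main theorem of Le, Magaard and Paolini [LMP], with two misprints corrected. Their arXiv statement has 9 and 317 where we have 15 and 126. Their own tables agree with our values.

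**Previous work.** The proof in [LMP] is the only one I know for all primes. It runs a reduction algorithm in GAP on every antichain of positive roots (833 in type $E_6$). This leaves 132 nonabelian subquotients. A second program sorts them into 7 types for $D_6$ and 16 for $E_6$, which are analysed individually, partly in an online supplement.

For good primes the class numbers were found by computer in [GMR]. For bad primes, rank at most 4 (except $F_4$) was treated in [BG]. The degrees $q^3/2$ and $q^7/3$ go back to [HLM] and [LM].

**What is new.** We give a proof by hand that uses none of these results. Its only character-theoretic tool is the little group method. Orthogonal geometry and triality reduce both types to Gaussian elimination for subgroups of the $4\times4$ unitriangular group and for the unipotent group of type $G_2$. The bad primes enter through translation of quadratic and cubic polynomials and one structure constant of $G_2$. The proof is still a finite calculation, and all its cases are listed here.

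Little groups have been used for such groups before, for instance in [Le] and [IV]. The recursive counting is in the spirit of [PS]. For Bruhat decomposition and the Chevalley relations we refer to [Ca].

## 2. Labels and counting

Write $k(H)=|\mathrm{Irr}(H)|$. For an $H$-set $X$ put
$$K(H;X)=\sum_{x\in X/H}k(H_x).$$
Sums over points always run over orbit representatives. We may choose representatives in stages, and may divide by a normal subgroup that acts freely. If $A$ is an $FH$-module acting trivially on $X$, the little group method [Se, §8.2] gives
$$K(H\ltimes A;X)=K(H;A^*\times X).\tag{1}$$

These identities are bijections. At any stage we have subgroups $A\trianglelefteq G\le U$ and a $G$-invariant linear character $\lambda$ of $A$. We enlarge $A$ to a normal subgroup that is abelian modulo $\ker\lambda$, choose a representative $\lambda'$ of an orbit of extensions of $\lambda$, and replace $G$ by $G_{\lambda'}$. By Clifford's correspondence [Is, 6.11], induction is a bijection $\mathrm{Irr}(G_{\lambda'}\mid\lambda')\to\mathrm{Irr}(G\mid\lambda')$. We stop when $G=A$.

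A **label** is the resulting sequence of representatives. Its character is $\mathrm{Ind}_A^U\lambda$, and every irreducible character has exactly one label. All counts below come from these steps and from isomorphisms, so they also list the labels. We use diagonal automorphisms to normalize nonzero constants and signs.

**Three actions of $(F,+)$.** Put $\delta=1$ if $p=2$ and $\delta=0$ otherwise.

- On $J=F^2$, let $t$ act by $(a,b)\mapsto(a,b+ta)$. Then
$$h_r:=K(F;J^r)=q^{r+1}+q^{r-1}(q^r-1).$$
Thus $h_1=[1,3,1]$, $h_2=[1,5,6,2]$ and $h_3=[1,7,15,14,6,1]$.
- On the set $P$ of monic quadratics, let $t$ act by translation: $(a,b)\mapsto(a+2t,b+ta+t^2)$. For odd $p$ there are $q$ regular orbits. For $p=2$ there is one regular orbit with $a=0$, and for each $a\ne0$ two orbits with stabilizer $C_2$. So $\pi:=K(F;P)=q+3\delta v$.
- The action $a\mapsto a+2t$ on $F$ has count $\ell:=1+\delta(q^2-1)$.

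**Twists.** The group $F\ltimes J$, with coordinates $r\in F$ and $(t,u)\in J$, has a central extension by $F$ given by the cocycle $\det$ on $J$. Suppose $H$ maps to $F\ltimes J$. Its *twisted characters* are the irreducible characters of the pulled-back extension that lie over a fixed nontrivial character of the central $F$.

The subgroup $t=0$ lifts to an abelian normal subgroup. The coordinate $t$ acts on its ordinary characters as on $J$, and on its twisted characters as on $P$. So the numbers $\eta$ and $\theta$ of characters of $F\ltimes J$ and of $J$ are
$$(\eta,\theta)=(h_1,q^2)\ \text{(ordinary)},\qquad(\eta,\theta)=(\pi,\ell)\ \text{(twisted)}.$$
The twist is trivial on the subgroup $t=0$ and on every line of $J$. We treat both cases at once by keeping $\eta,\theta$ as symbols. Twists are needed only for $E_6$.

## 3. Orthogonal groups

Let $V_n$ be the split quadratic space of dimension $2n$, let $\Delta_n$ be the maximal unipotent group of type $D_n$, and put $d_n=k(\Delta_n)$. Then $V_{n+1}=F\oplus V_n\oplus F$ and $\Delta_{n+1}=\Delta_n\ltimes V_n$, where $a\in V_n$ acts by
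$$(z,m,z')\mapsto(z,\ m+za,\ z'-\langle a,m\rangle-zQ(a)).$$
By (1), $d_{n+1}=K(\Delta_n;V_n)$.

For $L\le\Delta_n$ and an $L$-submodule $A\subseteq V_n$,
$$K(LA;V_{n+1})=vq\,K(L;V_n/A)+q\,K(L;A^\perp\times A^*)+\sum_{m\notin A^\perp}K(L_m;(A\cap m^\perp)^*).\tag{2}$$
Indeed, if $z\ne0$ then $A$ acts freely, with invariants $z$, the norm, and $m\bmod A$. If $z=0$, then $z'$ is invariant when $m\in A^\perp$ and can be made zero otherwise.

If $L$ fixes a nonsingular vector $\omega\in V_n$, then
$$K(L\,\omega^\perp;V_{n+1}/\omega)=v\pi\,k(L)+q\,K(L;V_n/\omega)+\sum_{0\ne y\in V_n/\omega}K(L_y;V_n/\langle\omega,y\rangle).\tag{3}$$
The last two terms arise as in (2). For $z\ne0$, lift to $x\in V_{n+1}$ and let an extra copy of $F$ add multiples of $\omega$. The group $\omega^\perp$ acts freely, with invariants $z$ and the polynomial $Q(x+t\omega)$. What remains is $L\times F$ acting on $v$ copies of $P$.

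**The group $\Delta_3$.** This is the unitriangular group $U_4=TM$. Here $T=T_1T_2$, with $T_1=X_{12}$ and $T_2=X_{34}$ root subgroups. The group $M=V_2$ is the upper right block, with $Q=m_{14}m_{23}-m_{13}m_{24}$. We name matrix units by their positions.

The group $T_1$ adds a multiple of $(m_{23},m_{24})$ to $(m_{13},m_{14})$, and $T_2$ adds a multiple of $(m_{23},m_{13})$ to $(m_{24},m_{14})$. So the $T$-orbits on $M$ are:

- $q$ fixed points, forming $\langle14\rangle$;
- $v$ multiples of $13$, with stabilizer $T_1$, and $v$ multiples of $24$, with stabilizer $T_2$;
- $v^2$ vectors $\omega=aE_{13}+bE_{24}$ with $ab\ne0$, with a diagonal stabilizer $T_3\cong F$;
- $vq$ regular orbits, represented by $m=aE_{23}+bE_{14}$ with $a\ne0$.

We get $K(T_i;M)=h_2$ for $i=1,2,3$, and $d_3=h_2+vq$. The group $T_3$ acts on $M/\omega$ as translations act on polynomials of degree at most 2. Hence $c:=K(T_3;M/\omega)=h_1+v\pi$. Now (2) gives
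$$d_4=vq^3+qd_3+\big(v(q^4+v)+2vqh_1+v^2c+vq^4\big)=[1,12,34,36,15,2]+3\delta v^4.\tag{4}$$

**The set $\mathcal Y$.** The space $V_3$ has eight $U_4$-invariant coordinate subspaces $N$. Let $\mathcal Y$ be the disjoint union of the modules $V_3/N$. Since $N\mapsto N^\perp$ permutes these subspaces, $\mathcal Y$ is also the union of the $N^*$. Its components, in the order used below, are
$$0;\qquad Y_B=F\oplus M/B\quad(B=M,\ 14^\perp,\ \langle14,13\rangle,\ \langle14,24\rangle,\ \langle14\rangle,\ 0);\qquad V_3.$$
Put $\Psi(H)=K(H;\mathcal Y)$.

**Lemma 1.** The nonzero singular vectors of $V_4$ form eight families of $v$ orbits under $\Delta_4$. After moving a representative to the line $(0,0,*)$ by an element of $\mathrm{Spin}_8$, the stabilizers are the eight groups $U_4\ltimes N$.

*Proof.* By Bruhat decomposition, each orbit contains a unique multiple of a weight vector, of weight $\mu=\pm\varepsilon_i$. Its stabilizer is generated by the positive root groups with $(\alpha,\mu)\ge0$. Those with $(\alpha,\mu)=0$ give $U_4$, and the others give $N$. The dimensions of $N$ are $6,5,4,3,3,2,1,0$. The two subspaces of dimension 3 are exchanged by the graph automorphism. ∎

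Table 1 lists the $U_4$-orbits on $\mathcal Y$ by stabilizer $H$. On $Y_B$, the points with $z\ne0$ form $v$ orbits with stabilizer $TB$, and $(0,m)$ has stabilizer $T_mM$. The orbits on $V_3$ are those in (4).

The third column applies (1) to $H\cap M$, with twist coordinates $(r,t,u)=(23,34,24)$. For example, for $TM$ and $\varphi\in M^*$, the three terms come from $\varphi_{14}=\varphi_{13}=0$, from $\varphi_{14}=0\ne\varphi_{13}$, and from $\varphi_{14}\ne0$. For $T_3\,\omega^\perp$ the twist only shifts the leading coefficient in $M/\omega$. The last column is formula (2), untwisted.

**Table 1.**

| $H$ | orbits | characters of $H$ | $K(H;V_3)$ |
|---|---|---|---|
| $TM$ | $8+8v+v^2$ | $q\eta+v\theta+vq$ | $d_4$ |
| $T\,14^\perp$ | $2v$ | $q^2\theta+v$ | $vq^4+q^2(q^4+v)+3vq^3+v^2(q^2+v\ell)$ |
| $T\langle14,24\rangle$, $T\langle14,13\rangle$ | $v$ each | $q\theta+vq$, $\ qh_1$ | $vq^2h_1+q^2h_2+vq^3+vq^2$ |
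| $T\langle14\rangle$ | $v$ | $q^3$ | $vq(q^4+v)+q^2h_2+vq$ |
| $T$ | $v+vq$ | $q^2$ | $vqd_3+qd_3$ |
| $T_2M$, $T_1M$ | $2v$ each | $q\eta+vq^2$, $\ h_2$ | $vq^2+qh_2+(q^2-1)(qh_1+q^4)$ |
| $T_3M$ | $v^2$ | $q\eta+vq^2$ | $vq^2+qh_2+vqh_1+vqc+(q^2-1)q^4$ |
| $M$ | $v+vq$ | $q^4$ | $vq+q^5+(q^4-1)q^3$ |
| $T_2\,24^\perp$, $T_1\,13^\perp$ | $v$ each | $q\eta$, $\ qh_1$ | $vq^3+q^3h_1+vq^4+(q^2-1)q^3$ |
| $T_3\,\omega^\perp$ | $v^2$ | $c$ | $vq^3+q^2c+vq(q^2+v\ell)+(q^2-1)q^3$ |
| $m^\perp$ | $vq$ | $q^3$ | $vq^2+q^5+(q^4-q)q^2$ |

Summing with these multiplicities gives
$$\Psi(U_4)=[8,19,13,2]\eta+v[11,13,3]\theta+v[18,61,68,33,8,1]+3\delta v^4,\tag{5}$$
$$K(U_4;\mathcal Y\times V_3)=[8,120,534,1060,1113,667,246,62,11,1]+\delta v^4[27,39,14,1].$$
The ordinary value of (5) is $\psi=[8,72,174,168,71,13,1]+3\delta v^4$.

## 4. Type D₆

The nonsingular vectors of $V_4$ form four families of $v^2$ orbits. One family has $z\ne0$ and stabilizer $U_4$. The others are represented by $(0,\omega,0)$ and have stabilizer $S\,\omega^\perp$, where $S$ is the stabilizer of $\omega\in V_3$ in $U_4$. Either $S=T$, or $\omega\in M$ and $S=L(\omega^\perp\cap M)$ with $L=1$ or $L=T_3$.

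Let $b$ be the sum of the class numbers of the four stabilizers. Let $R$ be the last sum in (3), added over the three groups $S$.

For $S=T$ we have $V_3/\omega=M\oplus F$. This contributes $qd_3$ to $b$. Separating $y\in M$ from $y\notin M$, its contribution to $R$ is
$$q\big(v(q^4+v)+2vqh_1+v^2c+vq^4\big)+v\big(qd_3+(q^2-1)h_2+vq^5\big).$$

For the other two groups, Table 2 lists the orbits of $y=(z,m,z')\ne0$ in $V_3/\omega$. Here $A_m=\langle\omega,m\rangle^\perp\subset M$ and $g=h_2+v(q\pi+v\ell)$. "Degenerate" refers to the polar form on $A_m$.

**Table 2.**

| $L$ | $y$ | orbits | $k(S_y)$ | $K(S_y;V_3/\langle\omega,y\rangle)$ |
|---|---|---|---|---|
| $1$ | $(0,0,z')$ | $v$ | $q^3$ | $q^6+v\ell$ |
| | $(0,m,0)$, nondegenerate | $vq^2$ | $q^2$ | $d_3$ |
| | $(0,m,0)$, degenerate | $q^2-1$ | $q^2$ | $g$ |
| | $z\ne0$ | $v$ | $1$ | $q^4$ |
| | $z\ne0$ (∗) | $v^2$ | $1+3\delta$ | $q^4+3\delta q^3$ |
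| $T_3$ | $(0,0,z')$ | $v$ | $c$ | $qc+vq^3+vq^4+3\delta v^2q^2+vq\ell$ |
| | $(0,14,0)$ | $v$ | $q^2+v\ell$ | $q^3+vq^2+2vq\ell+vq(q\pi+v\ell)$ |
| | $(0,13,0)$ | $v$ | $q^2$ | $d_3$ |
| | $z=0\ne m_{23}$, degenerate | $v$ | $q^2$ | $g$ |
| | $z=0\ne m_{23}$, nondegenerate (∗) | $v^2$ | $q^2+3\delta q$ | $d_3+3\delta(q^2+2vq)$ |
| | $z\ne0$ | $v$ | $q$ | $qc$ |
| | $z\ne0$ (∗) | $v^2$ | $q+3\delta q$ | $h_2+3\delta(q^3+vq^2)$ |

*Starred rows.* A starred row and the row above it come from $v$ copies of $P$. For $p=2$, the starred row stands for $2v^2$ orbits whose stabilizers have an extra $C_2$. If this $C_2$ permutes $n$ labels and fixes $f$ of them, the new count is $(n+3f)/2$. We therefore record $v^2$ orbits with value $n+3\delta f$.

*Rows $y=(0,0,z')$.* The module is $F\oplus M/\omega$. The part with first coordinate zero gives $K(L;(M/\omega)^2)$. On the rest, $\omega^\perp\cap M$ acts by translations, giving $v|L|\ell$.

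*Rows $y=(0,m,0)$.* The stabilizer is $L_mA_m$. The module is the space of polynomials $zQ+(\text{affine function})$ on the plane $A_m$, which acts by translation. When $L_m=1$, the affine functions give $h_2$. Each $z\ne0$ gives $q$ if $A_m$ is nondegenerate. Otherwise $Q=t_1^2$, and we get $q\pi+v\ell$, according as the coefficient of $t_2$ vanishes or not. This explains the entries $d_3$ and $g$.

For $m=14$, the group $T_3$ acts on $A_m$ by $(a,a')\mapsto(a,a'+2ta)$. The affine functions give $q(q^2+v\ell)+vq^2+vq\ell$, and the count for $z\ne0$ is multiplied by $q$. In the starred row, $C_2$ acts on $A_m$ as a reflection. It fixes $q^2$, $vq$ and $vq$ labels from polynomials of degree at most 0, degree 1 and degree 2 respectively.

*Rows with $z\ne0$.* As in the proof of (3), the stabilizer is $L$ or $L\times C_2$. In the first case we can take $m=0$, and the module is $M/\omega\oplus F$. In the second, conjugate by an element of $M$ to make $m=0$. The module is then $M$, and $C_2$ is the reflection in $\omega$. It fixes $q^3$ labels if $L=1$. If $L=T_3$, it fixes the $q^3$ labels of fixed points and the $vq^2$ orbits with $m_{23}\ne0$.

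Adding, and including $y=0$ in $b$, we obtain
$$b=[4,30,52,33,9,1]+\delta v^2[12,11,1],$$
$$R=v[15,99,198,176,80,19,2]+\delta v^2[9,62,84,32,2].$$
By Lemma 1,
$$d_5=d_4+v\psi+v^2b=[1,20,110,240,235,106,22,2]+\delta v^4[15,14,1].\tag{6}$$

Formula (2) gives $d_6=vqd_4+qd_5+\sum_{x\ne0}K((\Delta_4)_x;V_4/x)$. For singular $x$, the group $U_4\ltimes N$ acts on $V_4/x=F\oplus V_3$. This gives $K(U_4;N^*\times V_3)+vK(U_4;V_3/N)$. The nonsingular family with $z\ne0$ gives $qd_4$ per orbit, and (3) handles the other three. Hence
$$d_6=vqd_4+qd_5+vK(U_4;\mathcal Y\times V_3)+v^2\psi+v^2\big(qd_4+v\pi(q^2+q^3+c)+q(b-d_3)+R\big).$$
The last bracket is $[4,58,226,359,274,108,22,2]+\delta v^2[30,115,129,39,2]$. The total is the polynomial in the theorem.

## 5. Type E₆: reduction by triality

We use the following standard facts, valid in every characteristic [SV, Chapters 1–3].

The group $\mathrm{Spin}_8$ has three quadratic modules $V=V_4$, $V'$, $V''$, permuted by graph automorphisms that preserve $\Delta_4$. An invariant trilinear form defines products from any two to the third, with $x(xy)=Q(x)y$ and $Q(xy)=Q(x)Q(y)$. If $x\ne0$ is singular, its annihilator in either other module has dimension 4 and equals the image of multiplication by $x$.

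Put $W=F^4$, so that $\Delta_4=U_4\ltimes\Lambda^2W$. Then $V'=W\oplus W^*$ and $V''=W^*\oplus W$, with $Q$ the natural pairing. An element $n\in\Lambda^2W$ acts by
$$(w',\xi)\mapsto(w'+\iota_\xi n,\ \xi),\qquad(\xi',w)\mapsto(\xi'+n\wedge w,\ w).\tag{7}$$
Let $V'_\times$ be the set of nonsingular vectors in $V'$. The group $\Delta_4$ acts on $\mathcal Y$ through $U_4$. We call the graph automorphism of $U_4$ the *mirror*. It preserves $\mathcal Y$ and exchanges $W$ with $W^*$.

**Lemma 2.** Let $\zeta=(0,0,1)\in V$. The pairs of singular vectors in $V'\times V''$ with product $\zeta$ form the set $\Omega=\{(w,\xi)\in W\times W^*:\xi(w)=1\}$. The group $\Lambda^2W$ acts trivially on it.

*Proof.* Both vectors annihilate $\zeta$, so they lie in the submodules $W\subset V'$ and $W^*\subset V''$. Products of such vectors are fixed by $\Lambda^2W$, so they lie in $F\zeta$. The resulting pairing is $\mathrm{SL}(W)$-invariant. It is nonzero because $\zeta$ is a product of weight vectors. ∎

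Define $\sigma$ by $K(U_4;\mathcal Y\times W)=\psi+v\sigma$. Among the pairs $(x,y)\in V'\times V''$ with $xy\ne0$, consider three sets: both vectors singular, only $x$ nonsingular, and both nonsingular. Let $n_0,n_1,n_2$ be their counts $K(\Delta_4;\cdot)$.

**Proposition 3.** In type $E_6$,
$$k(U)=3d_5-2d_4+2v^2\sigma+K(\Delta_4;\mathcal Y\times V'_\times)+n_0+3n_1+n_2.$$

*Proof.* Sort the positive roots by their coefficients at the two ends of the long chain of the diagram. This gives $U=(\Delta_4\ltimes V)\ltimes(V'\oplus V'')$. The commutator $V\times V'\to V''$ is nonzero and equivariant. It is the triality product up to a scalar, since the Weyl group is transitive on triples of weights with sum zero.

So $k(U)=K(\Delta_4\ltimes V;V'\times V'')$, where $a\in V$ acts by $(y,\lambda)\mapsto(y+a\lambda,\lambda)$. There are four cases.

*(a) $\lambda=0$.* By (1) and triality, the count is $K(\Delta_4;V'\times V'')$. Pairs with a zero entry give $2d_5-d_4$. Nonzero pairs with product zero give $v^2\sigma$, by Lemma 1. The rest give $n_0+2n_1+n_2$.

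*(b) $Q(\lambda)\ne0$.* The group $V$ acts regularly on $y$, so the count is $v^2b$.

*(c) $\lambda\ne0$ singular and $y\lambda=0$.* We can make $y=0$. The stabilizer is $(U_4\ltimes N)\ltimes\mathrm{Ann}(\lambda)$, so the count is $v(\psi+v\sigma)$.

*(d) $\lambda$ singular and $\zeta=y\lambda\ne0$.* The vector $\zeta$ is singular and invariant under $V$. Fix it by Lemma 1. Since $Q(y+a\lambda)=Q(y)+\langle a,\zeta\rangle$, we can make $Q(y)=0$. By Lemma 2, what remains is $(U_4\ltimes N)\ltimes\zeta^\perp$ acting on $\Omega$.

Write $\zeta^\perp=V_3\oplus F\zeta$. The abelian normal subgroup $N\times F\zeta$ acts trivially on $\Omega$ and has complement $U_4\ltimes V_3\cong\Delta_4$. The map $(a,\lambda)\mapsto a\lambda$ from $V_3\times W^*$ to $W$ is nonzero and equivariant, so it is contraction up to a scalar. Hence this copy of $\Delta_4$ acts on $\Omega$ as on $\{Q=1\}\subset V'$.

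Apply (1) to $N\times F\zeta$. As $N$ varies, the characters trivial on $F\zeta$ form $\mathcal Y$. The other characters form $v$ orbits with stabilizer $U_4\ltimes N^\perp$ for each $N$, exactly as in Lemma 1. The $v$ choices of $\zeta$ replace $\{Q=1\}$ by $V'_\times$. So the count is $K(\Delta_4;\mathcal Y\times V'_\times)+n_1$.

Add the four cases and use (6). ∎

## 6. The terms involving $\mathcal Y$

Let $H_j\le U_4$ be the stabilizer of $e_j^*$, and $H_{ij}$ that of $(e_i,e_j^*)$. Thus $H_{ij}$ is obtained by clearing column $i$ and row $j$, and $\sigma=\sum_j\Psi(H_j)$. Put $E=\ker e_j^*$, with its flag $E_1\subset E_2\subset E_3$. Then $H_j=U(E)\ltimes E_{j-1}$.

By (7), $V'_\times$ has four families of $v^2$ orbits, represented by $(e_j,e_j^*)$. The stabilizer is
$$G_j=U(E)\ltimes(E_{j-1}\cdot\Lambda^2E),$$
where the second factor is the central extension of $E_{j-1}$ with cocycle $y\wedge y'$.

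The characters of $\Lambda^2E$ are the vectors of $E$. Their orbits are represented by $0$ and the multiples of $e_i$ with $i\ne j$. The cocycle $y\wedge y'\wedge e_i$ vanishes unless $(i,j)=(1,4),(2,4),(3,4),(4,3)$. In these four cases it is the twist of §2. Therefore
$$K(\Delta_4;\mathcal Y\times V'_\times)=v^2\sigma+v^3\tau,\qquad\tau=\sum_{i\ne j}\Psi(H_{ij}),$$
with those four terms twisted.

The four twisted groups are mirror images of $H_4,H_3,H_2,H_1$. Also $H_{13}=H_3$, $H_{12}=H_2$, $H_{21}=H_1$, and $H_{31}$ is the mirror image of $H_{42}$. Formula (5) gives $\Psi(H_{14})$.

For each remaining group $LA$ we list the eight terms of $\Psi$. The last is given by (2). On $Y_B$, the part $z=0$ gives $K(L;M/B\times A^*)$. For each $z\ne0$, the orbits are those of $L$ on $M/(A+B)$, and the stabilizer is an extension of $L_m$ by $A\cap B$.

For example, take $H_{34}=T\langle14,24\rangle$ and $B=\langle14,13\rangle$. For $z=0$ there are $q$ fixed points and $v$ orbits with stabilizer $F\ltimes J$. For $z\ne0$ the stabilizer is $T\langle14\rangle$ if $m_{23}=0$, and $F\ltimes J$ otherwise. The term is $q\cdot q\eta+v\eta+v(q^3+v\eta)$.

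Put $\eta_r=q^r\eta+q^{r+1}(q^r-1)$. This is $K(F;J\times J^r)$ in the ordinary case and $K(F;P\times J^r)$ in the twisted case.

- $H_{24}=T_2M$, with $(r,t,u)=(13,34,14)$. The terms are $\eta_1$; $q\eta_1$; $q\eta_1+vq\eta$; $\eta_2+v\eta$; $q^2\eta_1+vq\theta$; $q\eta_2+v\theta$; $\eta_3+vq$; $vq^2+q\eta_1+vq^2\eta+v(q\theta+vq)+(q^2-1)q^4$.
  Their sum is $[8,21,16,4]\eta+v[3,2]\theta+v[16,59,90,74,35,9,1]$.

- $H_{34}=T\langle14,24\rangle$, with $(r,t,u)=(12,24,14)$. The terms are $q\eta$; $q^2\eta$; $q^3\eta$; $(q^2+vq)\eta+vq^3$; $q^3\eta+vq^2\theta$; $q^3\eta+vq\theta+vq^4$; $(q^2+vq)\eta+2vq\theta+vqh_1$; $vq^2h_1+q^3\eta+vq^2\theta+vq^3+vq^2$.
  Their sum is $[8,21,17,4]\eta+v[5,7,2]\theta+v[6,21,25,12,2]$.

- $H_{43}=T_1\langle13,23\rangle$, with $(r,t,u)=(12,23,13)$. The terms are $\eta$; $q\eta$; $\eta_1$; $q\eta_1$; $q\eta+v\theta+vq$; $q(q\eta+v\theta+vq)$; $q^2\eta+q(q^2-1)\theta+vh_1$; $2vqh_1+q^2\eta+vq\theta+vq^3$.
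  Their sum is $[8,11,4]\eta+v[5,5,1]\theta+v[8,22,17,4]$.

- $H_{23}=M$. The terms are $q^4$; then $q^{4+d}+vq^{4-d}$ for $d=0,1,2,2,3,4$; then the entry in Table 1.
  Their sum is $[8,56,142,204,187,113,44,10,1]$.

- $H_{32}=T\langle14\rangle$. The terms are $q^3$; $q^4$; $q^5$; $q^3h_1$; $q^3h_1$; $q^2(q^4+v)$; $qd_3+v(q^4+v)$; then the entry in Table 1.
  Their sum is $[8,48,104,107,59,17,2]$.

- $H_{42}=T_1\langle13\rangle$. The terms are $q^2$; $q^3$; $q^4$; $q^5$; $h_2$; $qh_2$; $qh_2+vqh_1$; $vq^2h_1+q^3h_1+vq^2$.
  Their sum is $[8,40,72,59,22,3]$.

- $H_{41}=\langle23\rangle$. The terms are $q$; $q^2$; $h_1$; $qh_1$; $qh_1$; $q^2h_1$; $q^3h_1$; $q^2h_2$.
  Their sum is $[8,32,48,39,17,3]$.

- $H_{22}=T_2\langle13,14\rangle$. The terms are $h_1$; $qh_1$; $q^2h_1$; $qh_2$; $qh_2$; $qh_2+vqh_1$; $h_3+vh_1$; $2vqh_1+qh_2+vq^3$.
  Their sum is $[8,48,90,68,19,1]$.

- $H_*$, the stabilizer of $(e_2+e_3,e_2^*)$. It is conjugate to $H_{22}$ in $\mathrm{SL}(W)$. It adds multiples of $m_{23}-z$, $m_{23}$ and $z$ to $m_{13}$, $m_{24}$ and $m_{14}$ respectively. Its terms are those of $H_{22}$, except for $B=0$. There we get $qh_1+(q^2-1)q^2$, $3vq^2$ and $v(v-1)$, according as three, one or none of these linear forms vanish.
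  The sum is $[8,48,88,61,14]$.

Consequently
$$\sigma=[32,240,536,516,242,61,10,1]+3\delta v^4,$$
$$\tau=[96,560,1112,1082,611,232,65,12,1]+\delta v[96,264,228,72,6].$$

Lemmas 1 and 2 give $n_0=vK(U_4;\mathcal Y\times\Omega)$. The set $\Omega$ has $v$ orbits of type $(e_j,e_j^*)$ for each $j$. It has $v^2$ orbits of type $(e_i+e_j,e_j^*)$ for each $i>j$. The latter have stabilizer conjugate to $H_{ij}$, except that $(3,2)$ gives $H_*$. So, with ordinary counts,
$$n_0=v^2\big(2q\Psi(H_{43})+2\Psi(H_{22})\big)+v^3\big(\Psi(H_*)+2\Psi(H_{42})+\Psi(H_{41})\big)=v^2[32,240,600,692,398,109,11].$$
Replacing $\Psi$ by $k$ gives $vK(U_4;\Omega)=v^2[4,18,18,5]$.

## 7. The terms $n_1$ and $n_2$

Write $x=(w',\xi)$ and $y=(\xi',w)\ne0$, with $Q(x)\ne0$. Put $\kappa=Q(y)$.

**Case 1: $\xi(w)\ne0$.** By (7), $\Lambda^2W$ acts regularly on the pairs $(w',\xi')$ with given norms. This contributes $v^3[4,18,18,5]$ to $n_1$ and $v^4[4,18,18,5]$ to $n_2$.

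**Case 2: $w=0$.** This contributes $v^2\sum_jK(G_j;W^*\setminus0)$ to $n_1$ only. The multiples of $\xi$ give $v^3b$.

Otherwise, let $f_1,f_2,f_3$ be the ordered basis of $E$ and make $\xi'|_E$ one of the $v$ multiples of some $f_s^*$. The value $\xi'(e_j)$ is invariant if $j\le s$, and can be made zero if $j>s$. The stabilizer is $L\ltimes(A\cdot\Lambda^2E)$, where $L$ is the stabilizer of $f_s^*$ in $U(E)$ and $A=E_{j-1}\cap\ker f_s^*$. Its class number is $K(L;E\times A^*)$, except that the vectors of $E\setminus A$ carry the twist when $\dim A=2$. The contributions, divided by $v^3$, are:

| $s$ | $j=1$ | $j=2$ | $j=3$ | $j=4$ |
|---|---|---|---|---|
| 3 | $qd_3$ | $q^2d_3$ | $q(h_3+v\pi)$ | $h_3+v\pi$ |
| 2 | $qh_2$ | $q^2h_2$ | $qh_2$ | $qh_2+vq\pi$ |
| 1 | $q^2h_1$ | $qh_1$ | $q^2h_1$ | $h_2+v(q\pi+v\ell)$ |

Together with $b$, they add up to $[16,108,206,166,66,13,1]+\delta v^2[24,22,2]$.

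**Case 3: $w\ne0$ and $\xi(w)=0$.** Take $(w,\xi)=(e_i,e_j^*)$ with $i\ne j$. The scalars and norms give a factor $v^3$ in $n_1$ and $v^4$ in $n_2$.

Let $k<l$ be the other two indices. Suppose $a$ of them are less than $j$ and $a'$ of them are greater than $i$. Rename $(i,k,l,j)$ as $(1,2,3,4)$. Then $H_{ij}$ becomes the group $H$ generated by $X_{23}$, the first $a$ of $X_{24},X_{34}$, the first $a'$ of $X_{13},X_{12}$, and $X_{14}$ if $i<j$.

By (7), $\Lambda^2W$ acts on the $q^6$ pairs $(w',\xi')$ with kernel $J_0=e_1\wedge\langle e_2,e_3\rangle$. Its orbits form a plane with coordinates $(w'_3\pm\xi'_2,\ w'_2\pm\xi'_3)$. On this plane:

- $X_{23}$ acts as on $J$, and $X_{14}$ acts trivially;
- $X_{34}$ and $X_{24}$ translate the first and second coordinates;
- $X_{12}$ and $X_{13}$ do the same, multiplied by $\kappa$.

The counts, justified below, are:

| $(i,j)$ | $(a,a')$ | $\kappa=0$ | $\kappa\ne0$ |
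|---|---|---|---|
| (1,4) | (2,2) | $qh_2$ | $k(\Gamma)$ |
| (1,3), (2,4) | (1,2), (2,1) | $q^2h_2$, $\ q^2h_1$ | $\rho$ each |
| (2,3) | (1,1) | $q^3h_1$ | $q\rho$ |
| (1,2), (3,4) | (0,2), (2,0) | $qh_3$, $\ qh_1$ | $qh_1$ each |
| (3,2) | (1,1) | $q^2h_1$ | $q\cdot qh_1$ |
| (2,1), (4,3) | (0,2), (2,0) | $h_3$, $\ h_1$ | $h_1$ each |
| (3,1), (4,2) | (0,1), (1,0) | $qh_2$, $\ qh_1$ | $q\cdot h_1$ each |
| (4,1) | (0,0) | $h_2$ | $q\cdot h_1+vq^2$ |

*Suppose $\kappa=0$.* Make $\xi'=0$. An element of $H$ fixing a point of the plane fixes $e_1\wedge w'$, and it is corrected by a multiple of this bivector. So the extension by $J_0$ splits. Apply (1) to $J_0$ and to the first row of $H$. With $J_{(0)}=0$, $J_{(1)}=F$ and $J_{(2)}=J$, the count is $K(F;J\times J_{(2-a)}\times J_{(a')})$, multiplied by $q$ if $i<j$. The column adds up to $[12,66,120,105,48,11,1]$.

*Suppose $\kappa\ne0$.* The fixed group $G_2$ of the graph automorphism of order 3 fixes a nonsingular vector of weight zero in each of the three modules. After rescaling, the vectors in $V'$ and $V''$ are $(e_4,e_4^*)$ and $(e_1^*,e_1)$. Since $\Delta_4$ is transitive on our $q^6$ pairs, the stabilizer of this pair has order $q^6$. It is therefore the maximal unipotent subgroup $\Gamma$ of $G_2$.

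Let $\alpha$ and $\beta$ be the short and long simple roots of $G_2$. Under $\Gamma\to U_4$, the root groups $\alpha$, $\beta$, $\alpha+\beta$, $2\alpha+\beta$ map to $T_3$, $X_{23}$, a diagonal in $X_{13}X_{24}$, and $X_{14}$. The kernel is $J_0=X_{3\alpha+\beta}X_{3\alpha+2\beta}$. Our stabilizers are conjugate to the preimages in $\Gamma$ of the groups $h^{-1}Hh$, where $h\in X_{24}X_{34}$ carries the origin to the chosen point.

For $(i,j)\ne(1,4)$, these preimages lie in the subgroup $\Gamma_0$ that omits $\alpha$. This is a central extension of $F^4$ by $X_{3\alpha+2\beta}$. Its commutator form pairs $\beta$ with $3\alpha+\beta$ with coefficient 1, and $\alpha+\beta$ with $2\alpha+\beta$ with coefficient 3. So $\rho:=k(\Gamma_0)$ equals $q^4+v$ for $p\ne3$, and $q^4+vq^2$ for $p=3$.

In rows two and three the stabilizer is $\Gamma_0$. Its image in $F^4$ has dimension 3 in rows four and five, and dimension 2 in the last three rows. These images contain the direction $3\alpha+\beta$ and a vector pairing nontrivially with it, so the stabilizers have $qh_1$ and $h_1$ characters respectively. The only exception is the $v$ regular orbits on the plane for $(4,1)$, whose stabilizer is $J_0$.

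It remains to treat $\Gamma$, using the Chevalley relations.

For characters trivial on $X_{3\alpha+2\beta}$, apply (1) to $F^4$. The group $X_\alpha$ acts on its dual as translations act on polynomials $\sum_{s\le3}a_sX^s$. Those with $a_3=0$ give $c$. If $p\ne3$, the cubics form $vq^2$ regular orbits. If $p=3$, the cubics with $a_2\ne0$ form $v^2q$ regular orbits. When $a_2=0$, the action is $a_0\mapsto a_0+a_3t^3+a_1t$. This has three orbits with stabilizer $C_3$ if $-a_1/a_3$ is a nonzero square, and one regular orbit otherwise. These cubics give $v(1+5v)$.

The characters of $J_0$ that are nontrivial on $X_{3\alpha+2\beta}$ form $v$ orbits, and their stabilizer omits $\beta$. If $p\ne3$, then $X_{\alpha+\beta}$ permutes the extensions to $X_{2\alpha+\beta}$ regularly, and $X_\alpha$ remains, giving $q$. If $p=3$, what remains is the Heisenberg group on $\alpha,\alpha+\beta,2\alpha+\beta$, giving $h_1$. Thus
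$$k(\Gamma)=\begin{cases}c+vq^2+vq=[1,6,5+3\delta,1],&p\ne3,\\ c+v^2q+v(1+5v)+vh_1=[1,6,11,2],&p=3.\end{cases}$$

Adding the three cases gives
$$n_1=v^3[32,192,344,276,114,24,2]+\delta v^5[24,22,2],$$
$$n_2=v^4[16,72,78,35,8,1]+3\delta v^6,$$
with an extra term $v^6[12,6,1]$ in $n_2$ if $p=3$.

## 8. Conclusion

Proposition 3 now reads
$$k(U)=3d_5-2d_4+3v^2\sigma+v^3\tau+n_0+3n_1+n_2.$$
Substituting gives
$$[1,36,390,1800,4035,4770,3178,1286,353,75,12,1]+\delta v^4[135,378,309,78,6],$$
plus $v^6[12,6,1]$ if $p=3$. Every branch of the calculation ends in linear characters. By §2, the branches and their parameters label all irreducible characters, each exactly once and with its inducing pair. This proves the theorem. ∎

The degree attached to a label is the product of the orbit lengths along it. For example, for $p=3$ the cubics with stabilizer $C_3$ give $9v^6/2$ characters of degree $q^6\cdot q/3$ in type $E_6$. For $p=2$, the term $v^3\pi c$ of $d_6$ contains $16v^6$ characters of degree $q^4\cdot(q^5/2)\cdot(q/2)=q^{10}/4$. Both families agree with [LMP].
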